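\documentclass[aps,prb,amsmath,amssymb]{revtex4}
\usepackage{bm}
\begin{document}
\title{Cyclotron-energy scaling of the valley gap in a 2D electron
system with strong long-range repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the chemical potential jump at integer filling factor
$\nu$ in a multivalley 2D electron system, keeping all Landau levels,
for a repulsion of arbitrary strength that is smooth on the scale of
the magnetic length. The jump is proved to equal the least energy per
unit charge of a classical cluster of electrons and holes. For a
soft-core Coulomb interaction at strong coupling, the enhancement is
$\hbar\omega_c/\nu$ times a logarithm, and so is {\em linear} in
magnetic field up to that logarithm. At small bare splitting the
screened-exchange result is too large, and the correct logarithm is
attained by chains of alternating electrons and holes.
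\end{abstract}
\maketitle

At odd filling factor $\nu$, the two-dimensional (2D) electron system
in a (100)-silicon inversion layer is a ferromagnet in the valley
index. Its charge gap is usually calculated within one Landau level,
where the carriers are either (i) single valley-flipped electrons and
holes \cite{ando,bychkov} or (ii) valley textures \cite{sondhi,yang}.
In both cases the interaction contributes an energy of order
$E_c=e^2/\varepsilon l\propto B^{1/2}$, where $l$ is the magnetic
length. The projection onto one level requires $E_c$ to be small
compared to the cyclotron energy $\hbar\omega_c$. In silicon the
inequality is reversed.

Khrapai, Shashkin, and Dolgopolov \cite{khrapai} obtained the chemical
potential jump at $\nu=1$ and $\nu=3$ from magnetocapacitance. They
found an enhancement that grows linearly with $B$ and falls off with
$\nu$, and they left its explanation open. Linear laws have also been
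reported for the spin gap in GaAs \cite{aristov} and for the valley
gaps in AlAs \cite{shkolnikov} and Si/SiGe \cite{lai}.

That Landau level mixing can bring in the scale $\hbar\omega_c$ is
known from approximate treatments. The gap has been calculated with
exchange screened in the random phase approximation (RPA)
\cite{smith}, and a skyrmion gap tending to $\hbar\omega_c$ has been
proposed \cite{dickmann,iordan}. The closest works to ours are those of
Aleiner and Glazman \cite{aleiner}, who derived the logarithmic
interaction of charges screened by filled levels, and of Iordanskii and
Kashuba \cite{large}, who found a gap of $\hbar\omega_c/\nu$ times a
logarithm in an expansion for many components and $\nu\gg1$. All of
these evaluate the energy of a chosen excitation above an assumed
ground state. They do not exclude cheaper ways of adding charge, and so
give no lower bound on the jump.

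In this paper, we find the jump exactly for a repulsion whose shortest
length scale $R$ is large compared to $l$. This is a limit of the Kac
type \cite{lebowitz}, taken after the thermodynamic limit. The result
holds for every integer $\nu$, every number of valleys, and every
coupling strength, and nothing is assumed about the ground state. It
gives matching upper and lower bounds of the form observed in
Ref.~\cite{khrapai}. It also shows that the screened-exchange value is
not the gap when the bare splitting is small. Real inversion layers do
not satisfy $R\gg l$, so we do not obtain the measured slope.

We consider a square torus of side $L$ with $N_\phi=L^2/2\pi l^2$ flux
quanta. The single-particle levels are
$E_{k\sigma}=k\hbar\omega_c+E_\sigma$, where $k=0,1,\dots$ and $\sigma$
runs over finitely many spin and valley components. Energy is measured
from the middle of a single-particle gap of width $\Delta_0>0$. Below
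this gap there are $\nu\ge1$ levels, $\nu_\sigma$ of them in component
$\sigma$. For silicon at $\nu=1$ and $3$, $\Delta_0$ is the bare valley
splitting. We call an electron above the gap a particle and a vacancy
below it a hole. The Hamiltonian is
\begin{equation}
H=K+\frac{1}{2L^2}\sum_{\bm q}V(q)|\rho_{\bm q}|^2,\qquad
\rho_{\bm q}=\sum_i e^{-i\bm q\cdot\bm r_i}-\nu N_\phi\delta_{\bm q,0},
\label{H}
\end{equation}
where $K$ is the sum of $|E_{k\sigma}|$ over all particles and holes,
and $|A|^2=A^\dagger A$. Equation~(\ref{H}) differs from the usual
unprojected pair Hamiltonian only by a constant and a shift of the
chemical potential $\mu$. We assume that $V(q)$ is continuous and
nonnegative, that $V(0)>0$, and that $V(q)=0$ for $q\ge2/R$. With
$Q=\rho_0$ the excess charge, the grand potential per unit area is
\[
\Omega(\mu)=\liminf_{L\to\infty}L^{-2}\min{\rm spec}\,(H-\mu Q).
\]
It is concave, and its slope is minus the excess density.

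The answer involves the screened interaction of Ref.~\cite{aleiner} in
its long-wavelength form,
\begin{equation}
W(q)=\frac{V(q)}{1+x(q)},\qquad
x(q)=\frac{\nu q^2V(q)}{2\pi\hbar\omega_c}.
\label{W}
\end{equation}
For $N$ classical charges $s_j=\pm1$ at points $\bm r_j$, put
$\varrho_{\bm q}=\sum_js_je^{-i\bm q\cdot\bm r_j}$ and
$Q=\sum_js_j$. On a torus let
$\|\varrho\|^2=L^{-2}\sum_{\bm q}W|\varrho_{\bm q}|^2$, and in the
plane let $\|\varrho\|^2=\int W|\varrho_{\bm q}|^2d^2q/(2\pi)^2$.
Define
\begin{equation}
\Omega_{\rm cl}(\mu)=\inf L^{-2}\left[\tfrac12\Delta_0N
+\tfrac12\|\varrho\|^2-\mu Q\right],
\label{cl}
\end{equation}
the infimum being over all tori and all configurations. Our first
result is that, as $l/R\to0$ at fixed $\hbar\omega_c$, $E_\sigma$, and
$V$,
\begin{equation}
\Omega(\mu)\to e_0+\Omega_{\rm cl}(\mu),\qquad
e_0=\frac{\hbar\omega_c}{2}\int\frac{d^2q}{(2\pi)^2}
\left(\sqrt{1+x}-1\right).
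\label{main}
\end{equation}
The corresponding jump of the chemical potential is
\begin{equation}
\Delta=\inf\frac{\Delta_0N+\|\varrho\|^2}{Q},
\label{Delta}
\end{equation}
where the infimum is over finite clusters in the plane with $Q>0$.

To see that Eq.~(\ref{Delta}) follows from Eq.~(\ref{main}), repeat a
torus configuration $n\times n$ times in the plane. By Fej\'er's
theorem, $\|\varrho\|^2/n^2$ tends to its value on the torus. Hence
$\Delta_0N+\|\varrho\|^2\ge\Delta|Q|$ on every torus, and
$\Omega_{\rm cl}=0$ for $|\mu|\le\Delta/2$. Conversely, a nearly
optimal cluster or its negative, placed on a large torus, makes
$\Omega_{\rm cl}<0$ for $|\mu|>\Delta/2$. By concavity, the excess
density tends to zero for $|\mu|<\Delta/2$ and stays away from zero for
$|\mu|>\Delta/2$. Thus $\Delta$ is the rise of $\mu$ across a window
$\delta\nu=o(l^2/R^2)$, which is the quantity given by the area of a
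narrow capacitance dip.

Our second result concerns the Coulomb interaction with a gate at
distance $d$ and a soft core,
\begin{equation}
V(q)=\frac{2\pi e^2}{\varepsilon q}\left(1-e^{-2qd}\right)\theta(qR),
\label{V}
\end{equation}
where $\theta$ is continuous, lies between 0 and 1, equals 1 on
$[0,1]$, and vanishes beyond 2. Let
$\lambda=\nu e^2/\varepsilon\hbar\omega_c$ and
$g=\nu\Delta_0/\hbar\omega_c$. For a distant gate, $d\ge\lambda$,
\begin{equation}
\Delta=\Delta_0+\frac{\hbar\omega_c}{\nu}\bigl[\ln(1+u)+O(1)\bigr],
\qquad u=\frac{\lambda}{R}\,\frac{g}{1+g}.
\label{law}
\end{equation}
The $O(1)$ term is bounded by an absolute constant, for all values of
the parameters.

We begin with the lower bound in Eq.~(\ref{main}), and set
$\hbar\omega_c=R=1$. Constants $C$ do not depend on $l$ or $L$, and
terms that vanish per unit area as $L\to\infty$ are omitted. Let $P$
project onto the levels below the gap and let $\bar P=1-P$. A plane
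wave factorizes into level and guiding-center parts,
\[
e_{\bm q}\equiv e^{-i\bm q\cdot\bm r}=F_{\bm q}\otimes U_{\bm q},\qquad
F_{\bm q}=\exp[l(\bar z_{\bm q}a^\dagger-z_{\bm q}a)].
\]
Here $a$ lowers $k$, and $z_{\bm q}$ is linear in $\bm q$ with
$|z_{\bm q}|^2=q^2/2$. Therefore
\begin{equation}
PF_{\bm q}\bar P=-lz_{\bm q}J+O(l^2q^2),\qquad
J=\sum_\sigma\sqrt{\nu_\sigma}\,
|\nu_\sigma-1,\sigma\rangle\langle\nu_\sigma,\sigma|.
\label{dipole}
\end{equation}
For $T=PT\bar P$, the second quantization $B(T)$ annihilates a
particle-hole pair. The singular value decomposition of $T$ and the
Cauchy--Schwarz inequality give
\begin{equation}
|B(T)|^2\le\|T\|_2^2N^p,\qquad |B(T)|^2\le\|T\|_2^2N^h,
\label{pair}
\end{equation}
where $\|T\|_2$ is the Hilbert--Schmidt norm and $N^{p}$, $N^{h}$ count
particles and holes. For $q\le2$ we have
$\rho_{\bm q}=C_{\bm q}+B_{\bm q}+B_{-\bm q}^\dagger$, where
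$B_{\bm q}=B(Pe_{\bm q}\bar P)$ and $C_{\bm q}$ is the density of
particles minus that of holes. For $0<q\le2$ we put
\[
S_q=\nu q^2/4\pi,\qquad b_{\bm q}=B_{\bm q}/L\sqrt{S_q},\qquad
\omega_q=\sqrt{1+x(q)},
\]
so that $x=2VS$. A primed sum runs over these $O(L^2)$ wave vectors.

Let $\Psi$ be a ground state of $H-\mu Q$. The state with no particles
or holes has energy at most $CL^2$, whereas
$H-\mu Q\ge K-\mu^2L^2/2V(0)$. It follows that
\begin{equation}
\langle N^p+N^h\rangle\le CL^2.
\label{apriori}
\end{equation}
This is the only information about $\Psi$ that we need.

We complete the square in the pair operators, a device known from
rigorous work on the RPA at zero field \cite{rpa}. Put
$X=b_{\bm q}+b^\dagger_{-\bm q}$, $Y=b_{\bm q}-b^\dagger_{-\bm q}$,
$\eta=C_{\bm q}/L\sqrt{S_q}$, and $Z=X+x\eta/(1+x)$. Then
\[
{\sum}'\left(|X|^2+|Y|^2\right)
={\sum}'\left(4|b|^2+2[b,b^\dagger]\right),\qquad
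|X|^2+x|X+\eta|^2=\omega^2|Z|^2+\frac{x}{1+x}|\eta|^2 .
\]
Since $Z_{\bm q}^\dagger=Z_{-\bm q}$ and
$Y_{\bm q}^\dagger=-Y_{-\bm q}$, these combine into the exact identity
\begin{equation}
{\sum}'|b|^2+\frac{1}{2L^2}\sum V|\rho|^2=\frac{1}{2L^2}\sum W|C_{\bm q}|^2
+\frac14{\sum}'\Bigl(|\omega Z+Y|^2-\omega[Z^\dagger,Y]
-2[b,b^\dagger]\Bigr).
\label{square}
\end{equation}
The commutators are one-body operators. With $T=Pe_{\bm q}\bar P$, the
operator $[B_{\bm q},B_{\bm q}^\dagger]$ differs from
$\|T\|_2^2=L^2S_q[1+O(l)]$ by at most $Cl^2q^2(N^p+N^h)$. Hence
$\langle[b,b^\dagger]\rangle=1+O(l)$. Also, the $B$'s commute with one
another, and
\[
[C_{-\bm q},B_{\bm q}]=B(M\otimes1),\qquad
M=P\left(F_{\bm q}^\dagger PF_{\bm q}+F_{\bm q}PF_{\bm q}^\dagger\right)\bar P.
\]
The terms of first order in $l$ cancel in $M$. So
$\|M\otimes1\|_2\le Cl^2q^2N_\phi^{1/2}$, and Eqs.~(\ref{pair}) and
(\ref{apriori}) give $\langle[\eta^\dagger,b]\rangle=O(l)$. The other
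term of $[\eta^\dagger,Y]$ is the adjoint of one of this kind. Thus
$\langle[Z^\dagger,Y]\rangle=-2+O(l)$. Dropping the square in
Eq.~(\ref{square}), we obtain
\begin{equation}
\langle H\rangle\ge L^2e_0+\Bigl\langle K-{\sum}'|b|^2\Bigr\rangle
+\frac{1}{2L^2}\sum W\langle|C_{\bm q}|^2\rangle-ClL^2.
\label{step1}
\end{equation}

Next we regard $\Psi$ as a wave function of the positions and
components of the particles and holes. It then lies in a larger Fock
space, in which their orbitals are not restricted by $\bar P$ and $P$.
The squared modulus of $\Psi$ is a probability distribution on
classical configurations, and we denote its mean by $\mathbb E$. The
operator $C_{\bm q}$ is multiplication by $\varrho_{\bm q}$ followed by
projection back onto the physical space. The part removed by the
projection is a sum of mutually orthogonal terms, in each of which one
particle or hole has left its allowed subspace. Its squared norm is at
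most $Cl^2\langle N^p+N^h\rangle$. Therefore
\begin{equation}
L^{-2}\sum W\langle|C_{\bm q}|^2\rangle\ge
\mathbb E\|\varrho\|^2-Cl^2L^2.
\label{step2}
\end{equation}

We now show that ${\sum}'|b|^2$ uses up only the kinetic energy of
closely bound pairs. Let $p_\sigma(\bm r)$ and $h_\sigma(\bm r)$
annihilate particles and holes in the larger space. For a kernel $T$
that is diagonal in $\sigma$, put
\[
G_T(\bm r)=\sum_\sigma\int d^2r'\,T_\sigma(\bm r',\bm r)
h_\sigma(\bm r')p_\sigma(\bm r)\Psi,\qquad
t(\bm r)=\sum_\sigma\int d^2r'\,|T_\sigma(\bm r',\bm r)|^2 .
\]
Then
\begin{equation}
\|G_T(\bm r)\|^2\le t(\bm r)\sum_\sigma\|p_\sigma(\bm r)\Psi\|^2,
\qquad
B_{\bm q}\Psi=\int d^2r\,e^{-i\bm q\cdot\bm r}G_{T_{\bm q}}(\bm r),
\label{G}
\end{equation}
where $T_{\bm q}=PF_{\bm q}\bar PF_{\bm q}^\dagger$ acts on the level
index alone. By Taylor's formula, $T_{\bm q}+lz_{\bm q}J$ has finitely
many nonzero rows, and its elements in the column of level $k$ are
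bounded by $Cl^2q^2(1+k)^{-2}$. For a single matrix unit in that
column, $t(\bm r)$ is the diagonal of the projector onto level $k$. The
diamagnetic bound on the heat kernel at time $1/(1+k)$ shows that this
is at most $C(1+k)/l^2$. We apply Parseval's identity and
Eq.~(\ref{G}) to each matrix unit and sum over $k$ by the triangle
inequality. The remainder $T_{\bm q}+lz_{\bm q}J$ then contributes at
most $ClL$ to $({\sum}'\|b\Psi\|^2)^{1/2}$. Consequently
\[
{\sum}'\|b\Psi\|^2\le\|\mathcal PG\|^2+ClL^2 .
\]
Here $G$ belongs to the kernel $\tilde J=(2\pi l^2/\nu)^{1/2}J$, the
operator $\mathcal P$ projects onto Fourier modes with $q\le2$, and the
norm includes integration over $\bm r$. Component $\sigma$ of
$\tilde J$ contributes $\nu_\sigma/\nu$ to $t(\bm r)$, up to
corrections that vanish as $L\to\infty$. In particular,
$\|G\|^2\le CL^2$.

Divide the torus into square cells $c$ of side $w\sim l^{1/3}$, and let
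$\mathcal P_0$ average over each cell. The Poincar\'e inequality gives
$\|(1-\mathcal P_0)\mathcal P\|\le Cw$, so that
$\|\mathcal PG\|\le\|\mathcal P_0G\|+CwL$. Now delete from $\tilde J$
the part in which $\bm r$ and $\bm r'$ lie in different cells. Since
$\tilde J$ has Gaussian decay on the scale $l$, the deleted part has
$t(\bm r)\le Cl/w$ on average over the position of the grid. For a
suitable position, $G$ therefore changes by at most $C(l/w)^{1/2}L$ in
norm. After this change,
\[
\|\mathcal P_0G\|^2=\sum_c\Bigl\|\sum_\sigma B_{c\sigma}\Psi\Bigr\|^2,
\]
where $B_{c\sigma}$ annihilates a pair of component $\sigma$ inside $c$
and has a kernel of squared norm at most $\nu_\sigma/\nu$. The operator
$|B_{c\sigma}|^2$ commutes with the numbers $N^p_{c\sigma}$ and
$N^h_{c\sigma}$ in the cell, and obeys Eq.~(\ref{pair}) with each of
them. It is therefore at most $(\nu_\sigma/\nu)\min(N^p_{c\sigma},
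N^h_{c\sigma})$. The Cauchy--Schwarz inequality in $\sigma$ yields
\[
{\sum}'\|b\Psi\|^2\le
\mathbb E\sum_{c,\sigma}\min(N^p_{c\sigma},N^h_{c\sigma})+Cl^{1/3}L^2 .
\]
A particle and a hole of the same component together cost at least the
cyclotron energy, which is 1. Every remaining particle or hole costs at
least $\Delta_0/2$. With $Q_c$ the net charge of a cell, we conclude
that
\begin{equation}
\Bigl\langle K-{\sum}'|b|^2\Bigr\rangle\ge
\frac{\Delta_0}{2}\,\mathbb E\sum_c|Q_c|-Cl^{1/3}L^2.
\label{step3}
\end{equation}

In Eq.~(\ref{step3}) neutral pairs within a cell are free of cost, and
we must show that they are of no use. By Eq.~(\ref{apriori}), we may
add a term $C_1wN$ at the price of a further error $Cl^{1/3}L^2$.
Consider, then, a minimizer of the classical functional
\[
\mathcal F=C_1wN+\tfrac12\Delta_0\sum_c|Q_c|+\tfrac12\|\varrho\|^2-\mu Q,
\]
with each charge assigned to a closed cell. A minimizer exists because
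$\mathcal F$ grows with $N$. Let
$\varphi(\bm r)=L^{-2}\sum W\varrho_{\bm q}e^{i\bm q\cdot\bm r}$ be its
potential. Adding a charge of either sign at any point cannot lower
$\mathcal F$. This gives $|\varphi|\le C$, with $C$ independent of
$C_1$ as long as $C_1w\le1$. Since $\varphi$ contains only $q\le2$,
Bernstein's inequality gives $|\nabla\varphi|\le C$ as well. Removing
two opposite charges from one cell thus changes $\mathcal F$ by at most
$-2C_1w+C_2w$, with $C_2$ independent of $C_1$. For $C_1=C_2$ this is
negative, so no cell of the minimizer contains both signs. Then
$\sum_c|Q_c|=N$ and $\mathcal F\ge L^2\Omega_{\rm cl}$. Together with
Eqs.~(\ref{step1}), (\ref{step2}), and (\ref{step3}), this proves
\[
\Omega(\mu)\ge e_0+\Omega_{\rm cl}(\mu)-Cl^{1/3}.
\]

For the upper bound we fix a tolerance $\tau>0$ and a periodic
configuration of charges at distinct points that comes within $\tau$ of
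the infimum in Eq.~(\ref{cl}). We first couple it to a canonical Bose
field $\beta(\bm r)$, with
$\beta_{\bm q}=L^{-1}\int e^{-i\bm q\cdot\bm r}\beta\,d^2r$:
\begin{equation}
H_\beta=\int|\beta|^2d^2r+\frac{1}{2L^2}\sum V|\tilde\rho_{\bm q}|^2,
\qquad
\tilde\rho_{\bm q}=\varrho_{\bm q}-L\sqrt{\frac{\nu}{2\pi}}
\left(z_{\bm q}\beta_{\bm q}+\bar z_{-\bm q}\beta^\dagger_{-\bm q}\right).
\label{boson}
\end{equation}
Equation~(\ref{square}) applies with exact commutators, and a displaced
squeezed vacuum annihilates its squares. In the infinite plane this
state has energy density $e_0$ plus that of $\frac12\|\varrho\|^2$.

The state has a periodic mean field and a finite boson density. Its
connected normal-ordered correlators are square integrable, because
their Fourier transforms are bounded and compactly supported. The same
is true of the interaction kernels in Eq.~(\ref{boson}). We replace the
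state by the product of its restrictions to square blocks whose side
$D$ is a multiple of the period. This only deletes correlators between
different blocks. The product of kernel and correlator is integrable,
so the energy density changes by less than $\tau$ for large $D$.

For any such periodic product state, let $A(\bm q)$ be the part of the
density that belongs to one block. The interaction energy per unit area
tends, as $L\to\infty$, to
\begin{equation}
\frac{1}{2D^2}\int\frac{d^2q}{(2\pi)^2}V
\left(\langle|A|^2\rangle-|\langle A\rangle|^2\right)
+\frac{1}{2D^4}\sum_{\bm q\in(2\pi/D)\mathbb Z^2}V|\langle A\rangle|^2 .
\label{block}
\end{equation}
This is continuous in $D$ and in the first two moments of the block
state. The block state has a finite mean boson number. With one more
error $\tau$, we may therefore take it to be a finite mixture of
polynomials in $\beta^\dagger(f_1),\dots,\beta^\dagger(f_n)$ acting on
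the vacuum, where the $f_i$ are smooth and supported inside the block.
This state is now held fixed while $l\to0$.

To transfer it to electrons, we use commuting coarse-grained
guiding-center coordinates in the manner of von Neumann \cite{neumann}.
Let $m_0=\lceil1/l\rceil$, and redefine the cell side as
$w=l\sqrt{2\pi m_0}$. Increase $D$ to the next multiple of $w$ and take
$L$ to be a multiple of $D$. In the Landau gauge, $U_{(q_x,0)}$ is
diagonal and $U_{(0,q_y)}$ shifts the orbitals by a distance $q_yl^2$.
Their product is $U_{\bm q}$ up to a phase $1+O(l^2)$. Group the
orbitals into strips of width $w$ and close the shift cyclically within
each strip. This alters it on a fraction $|q_y|l^2/w$ of the orbitals.
The cyclic shift has eigenvalues $e^{-iq_yy}$ with $y$ a multiple of
$w/m_0$, and we group its eigenvectors into sets of $m_0$ consecutive
values of $y$. This gives orthogonal projectors $\Pi_c$ of rank $m_0$,
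one for each cell, which are permuted by magnetic translations through
$w$. Let $\bm r_c$ be the cell centers, and write
$f'=\sum_cf(\bm r_c)\Pi_c$ and
$U'_{\bm q}=\sum_ce^{-i\bm q\cdot\bm r_c}\Pi_c$. By construction,
$\|U_{\bm q}-U'_{\bm q}\|_2^2\le CN_\phi(w^2+l^2/w)$. All cells have
equal shares of this norm, so for $q\le2$
\begin{equation}
\|(U_{\bm q}-U'_{\bm q})\Pi_c\|_2^2+\|\Pi_c(U_{\bm q}-U'_{\bm q})\|_2^2
=o(m_0),
\label{cells}
\end{equation}
uniformly in $L$.

In one block we start from the filled levels. For each classical charge
we add a particle or a hole of energy $\Delta_0/2$, in one of the $m_0$
basis orbitals of its cell, chosen uniformly at random. For small $l$
the charges occupy different cells, so this state is annihilated by
$b(f)=B(\tilde J\otimes\bar f')$ for every $f$. We apply to it the
polynomials chosen above, with $\beta^\dagger(f)$ replaced by
$b^\dagger(f)$, and normalize. The other blocks carry independent
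magnetic translates of this mixed state.

Each block has a definite electron number and a bounded number of
particles and holes. On such states the $b(f)$ are bounded and
\[
[b(f),b^\dagger(\tilde f)]
=w^2\sum_c\bar f(\bm r_c)\tilde f(\bm r_c)+O(l^2),
\]
which tends to the canonical commutator. Moreover, $b^\dagger(f)$
raises $K$ by exactly 1 and changes no $Q_c$. Let $\rho'_{\bm q}$ be
the normal-ordered second quantization of
\[
e'_{\bm q}=[1+l(\bar z_{\bm q}J^\dagger-z_{\bm q}J)]\otimes U'_{\bm q}.
\]
It is $\tilde\rho_{\bm q}$ with $\beta$ replaced by $b$ and the charges
moved to cell centers. By Eq.~(\ref{block}), the energy density
calculated with $\rho'$ in place of $\rho$ tends to that of the Bose
trial state, plus $\Delta_0/2$ times the density of classical charges.

It remains to estimate $\rho_{\bm q}-\rho'_{\bm q}$, which is the
normal-ordered second quantization of $\delta=e_{\bm q}-e'_{\bm q}$.
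Let $\gamma$ be the one-body density matrix, and let
$\gamma_p=\bar P\gamma\bar P$ and $\gamma_h=P(1-\gamma)P$. Commuting an
annihilation operator through $b^\dagger(f)$ produces a factor $O(l)$,
and the added charges are spread evenly over their cells. Hence
$\gamma_p$ and $\gamma_h$ live on finitely many levels and are bounded
there by $C(l^2+\sum\Pi_c/m_0)$, the sum being over cells with a
classical charge. With $\Pi$ the projector onto one block,
Eqs.~(\ref{dipole}) and (\ref{cells}) give
\begin{equation}
\|P\delta\bar P\Pi\|_2^2+\|\bar P\delta P\Pi\|_2^2
+{\rm tr}(\Pi\gamma_p\delta^\dagger\delta)
+{\rm tr}(\Pi\gamma_h\delta\delta^\dagger)=o(1).
\label{small}
\end{equation}
The terms of $\rho-\rho'$ that move an electron between different
ordered pairs of blocks are orthogonal to one another and to all other
terms. Their total mean square is at most
${\rm tr}[\delta^\dagger(1-\gamma)\delta\gamma]$. This is $o(L^2)$ by
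Eq.~(\ref{small}), since $\gamma\le2(P+\gamma_p)$ and
$1-\gamma\le2(\bar P+\gamma_h)$. The part of $\rho-\rho'$ within one
block has mean square $o(1)$. Indeed, by Eq.~(\ref{pair}) and the
Cauchy--Schwarz inequality, it is bounded by Eq.~(\ref{small}) times a
constant that depends only on the largest number of excitations in the
block. Equation~(\ref{block}) applies to these parts too. Altogether,
\[
L^{-4}\sum V\langle|\rho-\rho'|^2\rangle=o(1).
\]
By the triangle inequality, replacing $\rho'$ by $\rho$ does not change
the limiting energy density. Thus
$\limsup_{l\to0}\Omega\le e_0+\Omega_{\rm cl}+3\tau$ for every $\tau$,
which completes the proof of Eq.~(\ref{main}).

We turn to Eq.~(\ref{law}), now measuring energies in units of
$\hbar\omega_c/\nu$ and lengths in units of $R$. Constants $C$ and $c$
are absolute from here on. We have
\[
\Delta_0=g,\qquad W=\frac{2\pi}{q^2}\frac{x}{1+x},\qquad
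x=\lambda q\left(1-e^{-2qd}\right)\theta(q).
\]
A single particle is a trial cluster in Eq.~(\ref{Delta}). Since
$x\le\lambda q$, it gives
\begin{equation}
\Delta\le g+\int\frac{d^2q}{(2\pi)^2}W\le g+\ln(1+2\lambda).
\label{single}
\end{equation}
This is the required upper bound for $g\ge1$.

For $g<1$ we use a chain. Take a segment of length $\xi=\pi n/2$ along
the $x$ axis. Divide it into $n+1$ equal parts and put a particle at
each midpoint. Divide it again into $n$ equal parts and put a hole at
each midpoint. The signs alternate, $Q=1$, and, with $s=q_x\xi/2$,
\[
\varrho_{\bm q}=\sin s\left[\frac{1}{\sin[s/(n+1)]}
-\frac{1}{\sin(s/n)}\right].
\]
For $q\le2$ we have $|s|/n\le\pi/2$. Since $v^2\cos v\le\sin^2v$ on
$[0,\pi/2]$, the derivative of $1/\sin(s/k)$ with respect to $k$ is at
most $1/|s|$ in magnitude for $k\ge n$. Hence
$|\varrho_{\bm q}|\le|\sin s/s|$, and the chain costs no more
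interaction energy than a unit charge spread uniformly along the
segment. The angular average of $(\sin s/s)^2$ is at most
$\min(1,C/q\xi)$, so
\begin{equation}
\Delta\le(2n+1)g+\ln(1+\lambda/\xi)+C.
\label{chain}
\end{equation}
The choice $n=\lceil1/g\rceil$ gives $2ng\le4$ and $\lambda/\xi\le2u$,
which is the required upper bound.

To show that no cluster does better, we decompose the interaction into
discs, following Refs.~\cite{fefferman,hainzl}, and use the integrality
of charge. Let $1_t$ be the indicator of a disc of radius $t$, and let
$\mathcal J(z)=J_0^2(z)+J_1^2(z)$, with $J_0$ and $J_1$ Bessel
functions. From $\hat1_t=2\pi tJ_1(qt)/q$ and
$\mathcal J'=-2J_1^2/z$ we find
\[
\int_0^{t_1}|\hat1_t(q)|^2\frac{dt}{\pi t^3}
=\frac{2\pi}{q^2}\left[1-\mathcal J(qt_1)\right].
\]
The function $\mathcal J$ is positive, equals $1-O(z^2)$ at small $z$,
and behaves as $2/\pi z$ at large $z$. Thus
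$1/\mathcal J-1\le C\min(z,z^2)$. For $q\le1$ and $d\ge\lambda$ we also
have $x\ge c\min(\lambda q,\lambda^2q^2)$. If $t_1$ is a sufficiently
small fixed multiple of $\lambda$, the integral above is therefore at
most $W(q)$ for all $q\le1$.

Fix a real Schwartz function $\chi$ with $\hat\chi(0)=1$,
$|\hat\chi|\le1$, and $\hat\chi=0$ for $q\ge1$. For any cluster it
follows that
\[
\|\varrho\|^2\ge\int_0^{t_1}\frac{dt}{\pi t^3}\int y_t^2\,d^2r,\qquad
y_t(\bm r)=\sum_js_j(\chi*1_t)(\bm r-\bm r_j).
\]
Every real $y$ satisfies $y^2\ge y-{\rm dist}(y,\mathbb Z)$. Without
$\chi$, the quantity $y_t$ would be an integer, and
\[
\int|\chi*1_t-1_t|\,d^2r\le4t\int r|\chi|\,d^2r\equiv\pi C_3t .
\]
Hence $\int y_t^2d^2r\ge\pi t^2Q-\pi C_3tN$. We integrate from
$t_0=C_3(1+g)/g$ to $t_1$, assuming $t_0<t_1$, and use $N\ge Q$:
\[
gN+\|\varrho\|^2\ge\left(g-\frac{g}{1+g}\right)N+Q\ln\frac{t_1}{t_0}
\ge Q\left[g-1+\ln(cu)\right].
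\]
The bound $\Delta\ge g$ always holds and covers the case $t_0\ge t_1$.
Together these give $\Delta\ge g+\ln(1+u)-C$, and Eq.~(\ref{law}) is
proved.

We can now compare with experiment and with earlier theories. The regime
$l\ll R\ll\lambda$ is one of strong Landau level mixing, since
$E_c/\hbar\omega_c=\lambda/\nu l$. Whether $\Delta_0$ is constant or
linear in $B$, the logarithm in Eq.~(\ref{law}) changes by $O(1)$ when
$B$ changes by a bounded factor. For $u\gg1$, the ratio
$\nu(\Delta-\Delta_0)/B$ is therefore constant to relative accuracy
$1/\ln u$, and the interaction strength enters only through the
logarithm. The enhancement is linear in field and decays with filling
factor, as in Ref.~\cite{khrapai}.

One consequence holds for any $V$. The quantities $B$ and $\nu$ enter
Eqs.~(\ref{W}) and (\ref{Delta}) only through $B/\nu$. At equal bare
splitting, the gaps at different filling factors thus lie on one curve,
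\[
\Delta_\nu(B)=\Delta_1(B/\nu).
\]
This curve is nondecreasing and concave, because $W$ is nondecreasing
and concave in $B/\nu$.

The middle expression in Eq.~(\ref{single}) is the screened-exchange
gap. It is the long-wavelength counterpart of the results of
Refs.~\cite{smith,aleiner,large}, and we claim no novelty for it.
Equation~(\ref{law}) establishes that its logarithm is correct for
$g\gtrsim1$, with no need for $\nu\gg1$. For $g\ll1$ and $u\gg1$, on
the other hand, it exceeds the true gap by
$(\hbar\omega_c/\nu)[\ln(1/g)+O(1)]$. Small $g$ is the case in silicon,
where $\hbar\omega_c\approx70$~K at 10~T and the bare splitting is a
few kelvin. The missing excitations contain about $1/g$ valley flips.
Like skyrmions \cite{sondhi}, they spread the charge at the expense of
the bare splitting, but a straight chain of length of order $R/g$
suffices to do so. We have shown that the chain attains the gap to
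within $O(\hbar\omega_c/\nu)$, not that it is the exact minimizer.

In summary, we have derived the equation of state near any integer
filling of a 2D electron system with smooth repulsion of arbitrary
strength, and have reduced its chemical potential jump to a classical
cluster problem. For the soft-core Coulomb interaction, upper and lower
bounds show that the valley gap enhancement at strong coupling is
$\hbar\omega_c/\nu$ times a logarithm. At small bare splitting that
logarithm is smaller than screened exchange predicts.

These results are for a clean system at zero temperature with
$\Delta_0>0$. The limit $l/R\to0$ is taken at fixed coupling, and we
have not estimated how small $l/R$ must be at a given coupling. In a
silicon inversion layer the interaction is not smooth on the scale $l$,
and at accessible fields the logarithm would be no larger than the
undetermined constant in Eq.~(\ref{law}). The magnitude of the gap
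measured in Ref.~\cite{khrapai} therefore remains to be explained.

\end{document}
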